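\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Absence of inelastic collapse]{Absence of inelastic collapse and global well-posedness for nearly elastic and viscoelastic hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ hard spheres that lose energy in binary collisions, in any dimension. Such a system may undergo infinitely many collisions in finite time, which is known as inelastic collapse. We show that collapse is impossible if the restitution coefficient is at least $1-N^{-3/2}/8$. It is also impossible, for every $N$, if the coefficient tends to one with the impact speed, as it does for viscoelastic spheres. In the whole space we bound the total number of collisions explicitly, which extends the theorem of Burago, Ferleger and Kononenko to dissipative collisions. On the torus we exclude collapse at every density, apart from finitely many side lengths. As a consequence, the dynamics is globally well posed for almost every initial condition. The proofs combine the energy with cross terms of the kind used in Lyapunov functions for Langevin particles with singular repulsion.
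\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $N\ge2$ and $d\ge1$. Let $N$ spheres of unit mass and unit diameter, with centers $q_i$ and momenta $p_i$, move in $\R^d$ or in a flat torus according to \emph{the inelastic hard sphere dynamics}
\begin{equation}\label{eq:model}
\begin{aligned}
&\dot q_i=p_i,\qquad \dot p_i=0 &&\text{between collisions},\\
&p_i^+=p_i^-+\tfrac{1+r(w)}2\,w\,\omega,\qquad p_j^+=p_j^--\tfrac{1+r(w)}2\,w\,\omega &&\text{when $i$ and $j$ collide}.
\end{aligned}
\end{equation}
Three quantities enter the collision rule: (i) the unit vector $\omega=q_i-q_j$ along the line of centers; (ii) the impact speed $w=-\la\omega,p_i^--p_j^-\ra>0$; and (iii) the restitution coefficient $r(w)\in[0,1]$. The two spheres separate with normal speed $r(w)w$. Momentum is conserved, and energy is lost unless $r(w)=1$.

System \eqref{eq:model} is the basic microscopic model of a granular gas \cite{BP,Villani}. Two restitution laws are in common use. One is a constant $r<1$. The other is the viscoelastic law, for which $1-r(w)$ is of order $w^{1/5}$ as $w\to0$.

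On the one hand, the elastic case $r\equiv1$ is well understood. By Alexander's theorem \cite{Alexander}, the flow is defined for all times and almost all initial data. In $\R^d$, the total number of collisions is bounded by a constant depending only on $N$ \cite{BFK}.

On the other hand, when $r<1$, infinitely many collisions can accumulate at a finite time, after which \eqref{eq:model} no longer prescribes the motion. This \emph{inelastic collapse} was observed in \cite{BM,MY1,MY2}, and for small $r$ it occurs on sets of initial data of positive measure \cite{ZK,DV}. It is widely expected that collapse disappears when $r$ is close to one, and that viscoelastic spheres never collapse; see \cite{Goldman,BP}. To our knowledge, neither statement has been proved for general $N$ in any dimension $d\ge2$, and consequently no analogue of Alexander's theorem has been available for these two laws.

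This paper has two aims. The first is to prove both statements for all $N$ and $d$, with explicit bounds on the number of collisions. The second is to deduce that \eqref{eq:model} is globally well posed. We describe the results informally here and state them precisely in Section \ref{sec:result}.

\subsection{Summary of main results}

The first result applies to every trajectory, without any genericity assumption.

\begin{theorem}\label{thm:meta1}
Consider \eqref{eq:model} in $\R^d$.

1. (Nearly elastic spheres) If $r\ge1-N^{-3/2}/8$, then the total number of collisions over all times is at most $(3N)^{C_dN}$, where $C_d=2\cdot4^d+8$.

2. (Viscoelastic spheres) If $r(w)\to1$ as $w\to0$, then for every $N$ the total number of collisions is finite. It is bounded in terms of $N$, $d$, the law $r$ and the initial kinetic energy.
\end{theorem}

See Theorem \ref{thm:space} for the precise statement, and Theorem \ref{thm:torus} for its counterpart on the torus. In part 1, some restriction linking $r$ to $N$ is necessary, since collapsing trajectories exist once $N(1-r)$ is large \cite{BC}.

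The second result is Alexander's theorem for dissipative collisions.

\begin{theorem}\label{thm:meta2}
In both cases of Theorem \ref{thm:meta1}, every initial condition gives rise to a global solution. Under a mild regularity assumption on $r$, for almost every initial condition this solution is unique and has only binary, non-grazing collisions. The same holds on the torus for all but finitely many side lengths, with a threshold for $r$ that may depend on the side length.
\end{theorem}

The precise version is Theorem \ref{thm:wellposed}.

\subsection{Related literature}

For elastic collisions, Sinai \cite{Sinai} bounded the number of reflections in a polyhedral angle. Vaserstein \cite{Vaserstein} and Galperin \cite{Galperin} proved that finitely many spheres in $\R^d$ collide finitely often; see also Illner \cite{Illner}. Burago, Ferleger and Kononenko \cite{BFK} found the first uniform bound, of the form $N^{CN^2}$. For identical spheres, Burdzy \cite{Burdzy} improved it to $N^{C(d)N}$, building on \cite{BD}. Exponentially many collisions can occur \cite{BI}. Serre \cite{Serre} showed that the sum of the velocity jumps nevertheless obeys a polynomial bound.

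The uniform bounds rest on viewing trajectories as geodesics in a space of non-positive curvature, and the proof of Alexander's theorem rests on the invariance of the Liouville measure. Both properties are lost when $r<1$.

For inelastic collisions, the rigorous results that we know of concern either one dimension or three particles. On the line, three particles can collapse only if $r\le7-4\sqrt3$ \cite{MY1,CGM}. For $N$ particles on the line with $r=1-2\varepsilon$, Benedetto and Caglioti \cite{BC} excluded collapse when $\varepsilon N$ is below about $\log2$, and constructed collapsing solutions when it is above about $\pi$. In dimension $d\ge2$, Zhou and Kadanoff \cite{ZK} and Dolmaire and Vel\'azquez \cite{DV} analyzed the collapse of three spheres. For velocity-dependent restitution, Goldman et al.\ \cite{Goldman} found that three balls on a line do not collapse.

The new feature of the present work is that $N$ and $d$ are both arbitrary. The spheres then have no natural order, and they can slide past one another at speeds much larger than their impact speeds. Our bound has the same form $N^{C(d)N}$ as the elastic bound of \cite{Burdzy}.

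\subsection{Methodology of the proofs}

Our starting point is the work of Duong and Nguyen \cite{DN} on relativistic Langevin particles with singular repulsion. They control the singular forces by adding to a power of the energy cross terms of the two types
\begin{equation}\label{eq:cross}
\la q,p\ra\qquad\text{and}\qquad\sum_{i<j}\frac{\la q_i-q_j,p_i-p_j\ra}{|q_i-q_j|^{\gamma}}.
\end{equation}
The case $\gamma=1$ is due to Lu and Mattingly \cite{LM}. A geometric inequality, \cite[Lemma A.1]{DN} and \cite[Lemma 4.2]{LM}, shows that the repulsive forces increase the second term. A hard core is the extreme case of a singular repulsion, and the mechanism survives for every value of $r$. It bounds the sum of all collision impulses by the size of the velocities (Lemma \ref{lem:impulse}). Virial arguments of this type are classical for elastic spheres \cite{Vaserstein,Illner}.

Summable impulses do not exclude collapse. The step that appears to be new is a localization of the argument (Lemma \ref{lem:twosided}). On a short time interval, we compare the trajectory with the free motion that agrees with it at a given instant, and we use the first term in \eqref{eq:cross} together with the energy of the \emph{difference}. The curvature of the spheres contributes with a favorable sign in both directions of time. We obtain
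\begin{align*}
\text{total impulse after the instant}&\le CN^3\times\text{largest approach speed},\\
\text{total impulse before the instant}&\le CN^3\times\text{largest separation speed}.
\end{align*}
Only the second inequality needs $r$ to be close to one.

It follows that any string of collisions in which every active pair takes part carries a definite fraction of the total impulse. There can therefore be only $O(N^3)$ disjoint strings of this kind. An induction on the number of active pairs, a device familiar from \cite{Sinai,BFK}, then bounds the number of collisions in a short interval.

To pass to all times, we show that outside polynomially many short intervals the spheres split into two groups that do not interact. This reduction is in the spirit of \cite{BD,Burdzy}; here it follows from the second term in \eqref{eq:cross}. Finally, for viscoelastic spheres, summability of the impulses implies that all but boundedly many collisions are nearly elastic.

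\subsection{Organization of the paper}

Section \ref{sec:result} contains the definitions, the assumptions and the precise statements. Section \ref{sec:space} proves the collision bound in $\R^d$. Section \ref{sec:global} treats the torus and well-posedness. Two geometric lemmas are proved in Appendix \ref{sec:aux}.

\section{Assumptions and main results}\label{sec:result}

The spheres move in $\R^d$ or in $\T^d_L=\R^d/(L\mathbb Z)^d$, where $L>2$. We give $(\R^d)^N$ its Euclidean norm. For a pair $e=(i,j)$ with $i<j$ and $x\in(\R^d)^N$, we write $x_e=x_i-x_j$. For $a\in\R^d$, we write $a^e\in(\R^d)^N$ for the vector with $a$ in slot $i$, $-a$ in slot $j$, and zero elsewhere. Then
\[
\la a^e,x\ra=\la a,x_e\ra,\qquad|a^e|=\sqrt2\,|a|,\qquad|x_e|\le\sqrt2\,|x|.
\]
On the torus, $q_e$ denotes a shortest representative of $q_i-q_j$. It is unique when $|q_e|<L/2$. The set of admissible configurations is
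\[
\D=\{q:\ |q_e|\ge1\text{ for all pairs }e\}.
\]
A pair $e$ is a \emph{contact} of $q$ if $|q_e|=1$. A contact is \emph{approaching} if $\la q_e,p_e\ra<0$.

\subsection{Main assumptions}

Fix a restitution law $r:(0,\infty)\to[0,1]$.

\begin{definition}\label{def:traj}
A \emph{trajectory} consists of finite or infinite lists of times $t_1\le t_2\le\cdots$, pairs $e_1,e_2,\dots$ and momenta $p^0,p^1,\dots$, together with a continuous path $q(t)\in\D$. We require that $\dot q=p^k$ on $(t_k,t_{k+1})$ and that, for each $k\ge1$,
\begin{equation}\label{eq:collision}
\begin{gathered}
\omega_k:=q_{e_k}(t_k)\text{ is a unit vector},\qquad w_k:=-\la\omega_k,p^{k-1}_{e_k}\ra>0,\\
p^k=p^{k-1}+\lambda_k\,\omega_k^{e_k},\qquad\text{where }\lambda_k:=\tfrac12(1+r(w_k))w_k .
\end{gathered}
\end{equation}
We call $\lambda_k$ the \emph{impulse} of the $k$th collision.

A \emph{solution} with initial condition $(q_0,p_0)\in\D\times(\R^d)^N$ is a trajectory on $[0,\infty)$ with $q(0)=q_0$ and $p^0=p_0$ that has finitely many collisions in each bounded interval. It moves freely before its first collision and after its last one, if there is a last one.
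\end{definition}

Equal times are allowed. Thus simultaneous contacts may be resolved by successive binary collisions, in any order. The mean momentum $\bar p=\frac1N\sum_ip_i^k$ does not depend on $k$, and we set
\[
V=\Big(\sum_{i=1}^N|p_i^0-\bar p|^2\Big)^{1/2}.
\]

The first assumption involves a constant $Z\ge1$, which each theorem will specify.

\medskip
\noindent\textbf{(R1)} There is $w_*\in(0,\infty]$ such that $r(w)\ge1-\dfrac1{8Z}$ for all $w\le w_*$.
\medskip

The second assumption is needed only for uniqueness.

\medskip
\noindent\textbf{(R2)} The function $w\mapsto w\,r(w)$ is $C^1$ on $(0,\infty)$, with positive derivative.
\medskip

\begin{remark}
(i) A constant $r\ge1-1/(8Z)$ satisfies (R2), and satisfies (R1) with $w_*=\infty$. In that case we read $V/w_*$ as zero.

(ii) If $r(w)\to1$ as $w\to0$, then (R1) holds for \emph{every} $Z$. An example is the viscoelastic law in the form $r+a\,w^{1/5}r^{3/5}=1$ with $a>0$; see \cite{AL}. It also satisfies (R2). Indeed, $\vartheta=wr$ solves $\vartheta/w+a\vartheta^{3/5}w^{-2/5}=1$, and the left-hand side has positive derivative in $\vartheta$ and negative derivative in $w$.
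\end{remark}

\subsection{Number of collisions}

Set
\[
K_N=(3N)^{(2\cdot4^d+8)N}.
\]

\begin{theorem}\label{thm:space}
Suppose that \textup{(R1)} holds with $Z=N^{3/2}$. Then every trajectory of $N$ spheres in $\R^d$ has at most
\[
K_N\Big(1+\sqrt2\,N^{3/2}\,\frac V{w_*}\Big)
\]
collisions.
\end{theorem}

For a constant coefficient and arbitrary $N$, the theorem shows that a collapse must involve many spheres.

\begin{corollary}\label{cor:cluster}
Let $r<1$ be constant, and consider a trajectory in $\R^d$. Join two spheres if they collide with each other infinitely often. Then each connected component that has an edge contains more than $\frac14(1-r)^{-2/3}$ spheres.
\end{corollary}

On the torus, collisions may continue forever, so we bound their rate.

\begin{theorem}\label{thm:torus}
For each $N$ and $d$ there is a finite set $\mathcal E\subset(2,2N)$ with the following property. For each $L>2$ outside $\mathcal E$ there is $Z=Z(N,d,L)\ge1$ such that, under \textup{(R1)}, every trajectory in $\T^d_L$ has at most
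\[
(18Z^2)^{N^2/2}\,(1+8ZVT)\Big(1+\frac{4ZV}{w_*}\Big)
\]
collisions in any closed time interval of length $T$. If $L\ge2N$, one may take $Z=N^{3/2}$.
\end{theorem}

\begin{remark}
1. The set $\mathcal E$ cannot be dropped, even for $r\equiv1$. If $L=N\ge3$, the spheres can form a straight closed ring. A momentum directed along the ring then travels around it infinitely often at a single instant.

2. We do not claim that the exponent $3/2$ is optimal. Collinear spheres move like particles on a line, so by \cite{BC} the threshold for $1-r$ cannot be of larger order than $1/N$. For $d\ge2$, the range between $N^{-3/2}$ and $N^{-1}$ remains open.
\end{remark}

\subsection{Global well-posedness}

\begin{theorem}\label{thm:wellposed}
Suppose that the hypotheses of Theorem \ref{thm:space} or of Theorem \ref{thm:torus} hold.

1. Every initial condition in $\D\times(\R^d)^N$ admits a solution.

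2. Suppose also that \textup{(R2)} holds. Then, for Lebesgue almost every initial condition, the solution is unique. Moreover, whenever it has a contact, it has exactly one, and that contact is approaching.
\end{theorem}

\section{Number of collisions in the whole space}\label{sec:space}

A \emph{run} is a finite string of consecutive collisions of a trajectory. A run is itself a trajectory. We label its collisions $1,\dots,M$, so that $p^0$ is its incoming momentum. If the spheres split into two groups with no collision between the groups during a run, then each group forms a trajectory on its own.

A Galilean change of frame does not alter $q_e$, $p_e$ or $\lambda_k$. We therefore assume throughout that $\bar p=0$, so that $V=|p^0|$. From \eqref{eq:collision},
\begin{equation}\label{eq:energy}
|p^k|^2-|p^{k-1}|^2=2\lambda_k(\lambda_k-w_k)=-2\varepsilon_k\lambda_k^2,\qquad\varepsilon_k:=\frac{1-r(w_k)}{1+r(w_k)}\ge0 .
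\end{equation}
In particular, $|p^k|\le V$, and passing to a run can only decrease $V$. We also record that
\begin{equation}\label{eq:basic}
\tfrac12w_k\le\lambda_k\le w_k\le\sqrt2\,V,
\end{equation}
and that, for $Z\ge1$,
\begin{equation}\label{eq:eps}
r(w_k)\ge1-\frac1{8Z}\quad\Longrightarrow\quad\varepsilon_k\le\frac1{15Z}.
\end{equation}

\subsection{The total impulse}

The following bound holds for any restitution law.

\begin{lemma}\label{lem:impulse}
Every run in $\R^d$ satisfies $\sum_k\lambda_k\le N^{3/2}V/\sqrt2$.
\end{lemma}

\begin{proof}
Consider the cross term
\[
\Psi(q,p)=\sum_e\frac{\la q_e,p_e\ra}{|q_e|}.
\]
During free flight, each summand has derivative $\big(|q_e|^2|p_e|^2-\la q_e,p_e\ra^2\big)/|q_e|^3\ge0$.

Suppose that $i$ and $j$ collide with impulse $\lambda$. Their own summand increases by $2\lambda$. For a third sphere $l$, put $x=q_i-q_l$ and $y=q_j-q_l$, so that $\omega=x-y$. The summands of the pairs $\{i,l\}$ and $\{j,l\}$ together change by
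\[
\lambda\Big\la x-y,\frac x{|x|}-\frac y{|y|}\Big\ra=\lambda\,(|x|+|y|)\Big(1-\frac{\la x,y\ra}{|x||y|}\Big)\ge0 .
\]
The other summands do not change. Hence $\Psi$ increases by at least $2\sum_k\lambda_k$ along the run.

Since $\bar p=0$, we have $\sum_e|p_e|^2=N|p|^2$. There are fewer than $N^2/2$ pairs, so the Cauchy--Schwarz inequality gives $|\Psi|\le N^{3/2}V/\sqrt2$. The lemma follows.
\end{proof}

\subsection{Short runs}

This subsection applies both to $\R^d$ and to $\T^d_L$. Fix $Z\ge1$. On the torus, assume in addition that
\begin{equation}\label{eq:image}
1+\frac{\sqrt2}{8Z}<\frac L2 .
\end{equation}
We consider runs with the following three properties.
\begin{enumerate}
\item[(a)] The duration $\theta=t_M-t_1$ satisfies $V\theta\le1/(8Z)$.
\item[(b)] There is $z\in(\R^d)^N$ with $|z|\le Z$ and $\la z_{e_k},\omega_k\ra\ge1$ for all $k$.
\item[(c)] $r(w_k)\ge1-1/(8Z)$ for all $k$.
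\end{enumerate}
These properties pass to every run contained in the given one. Let $S$ be the set of pairs that collide in the run. By (a),
\begin{equation}\label{eq:near}
|q_e(t)|\le1+\frac{\sqrt2}{8Z}<2,\qquad e\in S,\quad t\in[t_1,t_M].
\end{equation}
On the torus, \eqref{eq:image} then ensures that the representative $q_e(t)$ is continuous, with $\dot q_e=p_e$.

\begin{proposition}\label{prop:short}
If a run satisfies \textup{(a)--(c)} and $|S|\le m$, then $M+1\le(18Z^2)^m$.
\end{proposition}

The proposition rests on the following two-sided estimate, in which we put $t_0=t_1$ and $t_{M+1}=t_M$.

\begin{lemma}\label{lem:twosided}
Consider a run satisfying \textup{(a)--(c)}. Let $0\le l\le M$ and $s\in[t_l,t_{l+1}]$. Suppose that $A,B\ge0$ are such that
\[
-A\le\la q_e(s),p_e^l\ra\le B\qquad\text{for all }e\in S.
\]
Then
\[
\sum_{k>l}\lambda_k\le4Z^2A\qquad\text{and}\qquad\sum_{k\le l}\lambda_k\le4Z^2B .
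\]
\end{lemma}

We first derive the proposition from the lemma, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{prop:short}]
For $e\in S$, consider $h_e=\la q_e,p_e\ra$. It is nondecreasing during free flight, and it increases at collisions of $e$. At a collision $k$ of another pair, it changes by at most $|q_e|\lambda_k\le2\lambda_k$, by \eqref{eq:near}. So over any part of the run, $h_e$ decreases by at most twice the impulse of that part. Moreover, $h_e<0$ just before a collision of $e$, and $h_e\ge0$ just after it.

Call a string of consecutive collisions $l+1,\dots,l'$ a \emph{block} if every pair of $S$ collides in it. Let $\Lambda'$ be the sum of its impulses. By the previous paragraph, for all $e\in S$,
\[
\la q_e(t_{l+1}),p^l_e\ra\le2\Lambda'\qquad\text{and}\qquad\la q_e(t_{l'}),p^{l'}_e\ra\ge-2\Lambda' .
\]
Apply Lemma \ref{lem:twosided} at the beginning and at the end of the block. The collisions before the block have total impulse at most $8Z^2\Lambda'$, and so do the collisions after it. Therefore
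\[
\sum_{k=1}^M\lambda_k\le(16Z^2+1)\,\Lambda' .
\]
All impulses are positive, so the run contains at most $16Z^2+1$ disjoint blocks.

We now argue by induction on $m$. The case $m=0$ is the empty run. For the inductive step, we may assume that $|S|=m\ge1$. Starting from the first collision, cut the run into successive blocks, each as short as possible, followed by a remainder that is not a block.

The remainder involves at most $m-1$ pairs. So does each block once its last collision is removed. By the induction hypothesis, each block has at most $(18Z^2)^{m-1}$ collisions, and the remainder has at most $(18Z^2)^{m-1}-1$. Hence
\[
M+1\le(16Z^2+2)(18Z^2)^{m-1}\le(18Z^2)^m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twosided}]
Set $u^k=p^k-p^l$. We will use the identity
\begin{equation}\label{eq:relative}
|u^k|^2=|p^k|^2-|p^l|^2-2\la p^l,u^k\ra
\end{equation}
and the elementary inequality
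\begin{equation}\label{eq:square}
y^2-\sqrt2\,Uy\ge-\tfrac12U^2,\qquad y,U\in\R .
\end{equation}

\emph{Step 1: collisions after $s$.} We may assume that $l<M$. Put
\[
\Lambda=\sum_{j>l}\lambda_j,\qquad U=\max_{k\ge l}|u^k|,
\]
so that $0<U\le2V$. For $k\ge l$ we have $u^k=\sum_{l<j\le k}\lambda_j\omega_j^{e_j}$. Properties (b) and (a) give
\begin{equation}\label{eq:LU}
\Lambda\le\la z,u^M\ra\le ZU,\qquad\Lambda\theta\le2ZV\theta\le\tfrac14 .
\end{equation}

Fix $j>l$, and write $e=e_j$ and $\tau=t_j-s\in[0,\theta]$. Between times $s$ and $t_j$, the momentum differs from $p^l$ by at most $U$. Hence
\[
\omega_j=q_e(s)+\tau p_e^l+x,\qquad\text{with }|x|\le\sqrt2\,\tau U .
\]
Take the inner product with $p^l_e$ and use \eqref{eq:square}:
\[
\la\omega_j,p_e^l\ra\ge-A+\tau\big(|p_e^l|^2-\sqrt2\,U|p_e^l|\big)\ge-A-\tfrac12\theta U^2 .
\]
For $k\ge l$ we have $|p^k|\le|p^l|$, so \eqref{eq:relative} yields
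\[
|u^k|^2\le-2\sum_{l<j\le k}\lambda_j\la\omega_j,p^l_{e_j}\ra\le2\Lambda A+\Lambda\theta U^2 .
\]
Taking the maximum over $k$ and using \eqref{eq:LU}, we get $U^2\le2ZUA+\frac14U^2$. Thus $U\le4ZA$, and $\Lambda\le4Z^2A$.

\emph{Step 2: collisions before $s$.} We may assume that $l>0$. Now put
\[
\Lambda=\sum_{j\le l}\lambda_j,\qquad U=\max_{k\le l}|u^k| .
\]
For $k\le l$ we have $u^k=-\sum_{k<j\le l}\lambda_j\omega_j^{e_j}$. As before, $\Lambda\le-\la z,u^0\ra\le ZU$ and $\Lambda\theta\le\frac14$.

Fix $j\le l$, and write $e=e_j$ and $\tau=s-t_j\in[0,\theta]$. Then $\omega_j=q_e(s)-\tau p^l_e+x$ with $|x|\le\sqrt2\,\tau U$. By \eqref{eq:square},
\[
\la\omega_j,p_e^l\ra\le B-\tau\big(|p_e^l|^2-\sqrt2\,U|p_e^l|\big)\le B+\tfrac12\theta U^2 .
\]
This time the energy loss has the unfavorable sign. To control it, note that
\[
\lambda_j=|u^j-u^{j-1}|/\sqrt2\le\sqrt2\,U,
\]
and that $\varepsilon_j\le1/(15Z)$ by (c) and \eqref{eq:eps}. From \eqref{eq:relative} and \eqref{eq:energy}, for $k\le l$,
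\[
|u^k|^2=2\sum_{k<j\le l}\varepsilon_j\lambda_j^2+2\sum_{k<j\le l}\lambda_j\la\omega_j,p^l_{e_j}\ra
\le\frac{2\sqrt2}{15Z}\,U\Lambda+2\Lambda B+\Lambda\theta U^2 .
\]
Since $2\sqrt2/15<\frac14$, taking the maximum over $k$ gives $U^2\le\frac12U^2+2ZUB$. Thus $U\le4ZB$, and $\Lambda\le4Z^2B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:space}}

We first treat runs in which every collision is nearly elastic.

\begin{proposition}\label{prop:global}
A run of $N\ge1$ spheres in $\R^d$ with $r(w_k)\ge1-N^{-3/2}/8$ for all $k$ has fewer than $K_N$ collisions.
\end{proposition}

The proposition, which is proved below, gives the theorem and its corollary at once.

\begin{proof}[Proof of Theorem \ref{thm:space}]
It suffices to bound the length of an arbitrary run. Let $J$ be the number of its collisions with $w_k>w_*$. Each of these has impulse at least $w_*/2$, by \eqref{eq:basic}. So Lemma \ref{lem:impulse} gives $J\le\sqrt2\,N^{3/2}V/w_*$.

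Removing these collisions leaves at most $J+1$ runs, and Proposition \ref{prop:global} applies to each of them by (R1). The total is at most $J+(J+1)(K_N-1)\le(J+1)K_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
From some collision onward, only joined pairs collide. A component with $n$ spheres and at least one edge then forms a trajectory on its own, with infinitely many collisions. By Proposition \ref{prop:global}, this forces $1-r>n^{-3/2}/8$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
We use induction on $N$. A single sphere has no collisions. Let $N\ge2$, and note that the hypothesis for $N$ spheres implies the hypothesis for any smaller number. We may assume that $V>0$. Put $Z=N^{3/2}$.

\emph{Step 1: windows.} Call a closed time interval of length $1/(8ZV)$ a \emph{window}. The collisions that occur in a window form a run satisfying (a) and (c). By Lemma \ref{lem:dilation}, this run also satisfies (b) and involves at most $4^dN/2$ pairs. By Proposition \ref{prop:short}, a window contains at most
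\[
F_N:=(18N^3)^{4^dN/2}\le(3N)^{2\cdot4^dN}
\]
collisions.

\emph{Step 2: the energy stays large.} By \eqref{eq:energy}, \eqref{eq:basic}, \eqref{eq:eps} and Lemma \ref{lem:impulse},
\[
V^2-|p^k|^2\le\frac2{15Z}\cdot\sqrt2\,V\cdot\frac{ZV}{\sqrt2}=\frac2{15}V^2 .
\]
In particular, $|p^k|\ge V/2$ for all $k$.

\emph{Step 3: stretches of almost free motion.} Put $g=V/(4Z)$. Add up the impulses in order. Each time the sum exceeds $g/2$, mark the current collision and restart the sum from zero. By Lemma \ref{lem:impulse}, the number of marked collisions is at most
\[
\frac{ZV/\sqrt2}{g/2}=4\sqrt2\,N^3<6N^3 .
\]
The unmarked collisions form at most $6N^3$ runs, which we call \emph{stretches}. Each stretch has total impulse at most $g/2$.

\emph{Step 4: splitting a stretch.} Let $p$ be the incoming momentum of a stretch. We have $\sum_e|p_e|^2=N|p|^2\ge NV^2/4$, so some pair $e$ satisfies $|p_e|\ge V/\sqrt{2N}$. Put $\xi=p_e/|p_e|$.

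The $N$ numbers $\la\xi,p_i\ra$ span an interval of length at least $V/\sqrt{2N}$. When they are arranged in order, two consecutive ones therefore differ by at least $V/(\sqrt2\,Z)\ge2g$. This gap divides the spheres into two nonempty groups, $I_+$ above it and $I_-$ below it. During the stretch, each $p_i$ changes by at most $g/2$. Hence, throughout the stretch,
\[
\frac{d}{dt}\la\xi,q_i-q_j\ra\ge g,\qquad i\in I_+,\quad j\in I_- .
\]
Such a pair can collide only while $|\la\xi,q_i-q_j\ra|\le1$. This confines its collisions to a time interval of length $2/g=8Z/V$, which is covered by $64N^3$ windows. There are at most $N^2/4$ such pairs. So $16N^5$ windows contain all the collisions between $I_+$ and $I_-$ in the stretch.

The collisions of the stretch that lie outside these windows form at most $16N^5+1$ runs. In each of these runs, the two groups form separate trajectories with at most $N-1$ spheres. By the induction hypothesis, each such run has at most $2K_{N-1}$ collisions.

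\emph{Step 5: conclusion.} Collecting the bounds, we obtain
\[
M\le6N^3\big(1+16N^5F_N+2(16N^5+1)K_{N-1}\big)\le306N^8\max\{F_N,K_{N-1}\}.
\]
Now $306N^8<(3N)^8$, and both $(3N)^8F_N$ and $(3N)^8K_{N-1}$ are at most $K_N$. Hence $M<K_N$.
\end{proof}

\section{The torus and global well-posedness}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:torus}}

A cluster that winds around the torus cannot be dilated, so property (b) needs a different source. Call a configuration $q\in\D$ \emph{jammed} if $0$ lies in the convex hull of the vectors $(q_e)^e$, where $e$ ranges over the contacts of $q$. Let $\mathcal E$ be the set of $L\in(2,2N)$ for which a jammed configuration exists. This set is finite by Lemma \ref{lem:jammed}.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We first find $Z$ such that \eqref{eq:image} holds and (a) implies (b). If $L\ge2N$, then $Z=N^{3/2}$ works, by Lemma \ref{lem:dilation}.

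Suppose that $L\in(2,2N)\setminus\mathcal E$, and let $q\in\D$. Since $q$ is not jammed, we can separate $0$ from the convex hull above. This gives $z(q)\in(\R^d)^N$ with
\[
\la z(q)_e,q_e\ra\ge2\qquad\text{for every contact $e$ of $q$}.
\]
If $q$ has no contact, take $z(q)=0$. By continuity, $q$ has an open neighborhood in $\D$ with the following property: for each $q'$ in it, every contact $e$ of $q'$ is a contact of $q$ and satisfies $\la z(q)_e,q'_e\ra\ge1$.

Since $\D$ is compact, finitely many of these neighborhoods cover it. Choose $\rho>0$ such that every ball of radius $\rho$ in $\D$ lies in one of them. Then take $Z\ge1$ so large that it exceeds the norms of the finitely many vectors $z(q)$ involved, that $1/(8Z)<\rho$, and that \eqref{eq:image} holds. A run satisfying (a) stays within distance $V\theta<\rho$ of $q(t_1)$. It therefore satisfies (b).

Now consider a trajectory with $V>0$, and a run of it with duration at most $1/(8ZV)$. This run satisfies (a) and (b), so
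\[
\sum_k\lambda_k\le\la z,p^M-p^0\ra\le2ZV .
\]
By \eqref{eq:basic}, the number $J$ of its collisions with $w_k>w_*$ is at most $4ZV/w_*$. The other collisions form at most $J+1$ runs satisfying (a)--(c). Applying Proposition \ref{prop:short} to each of them gives
\[
M\le(J+1)(18Z^2)^{N^2/2}.
\]
Finally, an interval of length $T$ is covered by at most $1+8ZVT$ closed intervals of length $1/(8ZV)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wellposed}}

With collapse excluded, it remains to construct the solution and to show that multiple and grazing contacts are exceptional.

\begin{proof}[Proof of Theorem \ref{thm:wellposed}, part 1]
Apply the following rule repeatedly. If the current state has an approaching contact, choose one and perform the collision. Otherwise, move freely for as long as the configuration stays in $\D$.

If such a free flight ends at a finite time, then it ends with an approaching contact. Indeed, a contact with $\la q_e,p_e\ra\ge0$ satisfies $|q_e+tp_e|\ge1$ for all $t\ge0$. So if no contact were approaching, the flight could be continued.

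Consequently, either the rule ends with an infinite free flight, or it produces a trajectory with infinitely many collisions. In the second case, Theorem \ref{thm:space} or Theorem \ref{thm:torus} shows that each bounded interval contains only finitely many of them. In both cases we obtain a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}, part 2]
The initial conditions that have a contact form a null set, and we discard them. Call a contact time \emph{regular} if exactly one pair is in contact and that pair is approaching. At such a time a collision is forced. By (R2) we have $r>0$, so the pair then separates with positive speed. The solution is therefore uniquely determined up to its first irregular contact time.

Let $\mathcal N_k$ be the set of initial conditions for which exactly $k$ regular contact times are followed by an irregular one. Collisions do not accumulate, so it suffices to show that each $\mathcal N_k$ is null.

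For $k=0$, fix $p$ with $p_e\ne0$ for all $e$. If $(q,p)\in\mathcal N_0$, then for some $t$ the configuration $q+tp$ lies in one of the sets
\[
\{|q_e|=|q_{e'}|=1\}\quad(e\ne e'),\qquad\{|q_e|=1,\ \la q_e,p_e\ra=0\}.
\]
In each of these sets, the two defining functions have linearly independent gradients. So each set is empty or a submanifold of codimension two, and its translates along $\R p$ fill a null set. By Fubini's theorem, $\mathcal N_0$ is null.

For $t>0$, let $O_t$ be the open set of initial conditions that have exactly one contact time in $[0,t]$, this time being regular and lying in $(0,t)$. On $O_t$, the time-$t$ map $\Phi_t$ is the composition of three maps:
\begin{itemize}
\item the map to the collision time and the incoming state;
\item the collision rule;
\item the free flight for the remaining time.
\end{itemize}
The first and the third are local diffeomorphisms, because the flight is transversal to the contact hypersurface. The second changes only the normal relative velocity, from $-w$ to $wr(w)$. It is a local $C^1$ diffeomorphism by (R2).

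Hence preimages of null sets under $\Phi_t|_{O_t}$ are null. Since
\[
\mathcal N_{k+1}\subset\bigcup_{t\in\mathbb Q,\ t>0}\big(\Phi_t|_{O_t}\big)^{-1}(\mathcal N_k),
\]
every $\mathcal N_k$ is null, by induction.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

The first lemma supplies the vector $z$ in property (b). With this choice, $\la z,p\ra$ is essentially the cross term $\la q,p\ra$, with the positions frozen and measured within each cluster.

\begin{lemma}\label{lem:dilation}
Let $N\ge2$ and $Z=N^{3/2}$. In $\R^d$, or in $\T^d_L$ with $L\ge2N$, every run satisfying \textup{(a)} satisfies \textup{(b)}. In $\R^d$, such a run involves at most $4^dN/2$ distinct pairs.
\end{lemma}

\begin{proof}
Since $Z\ge2\sqrt2$, we have $\sqrt2\,V\theta\le\frac1{16}$. In particular, \eqref{eq:image} holds on the torus. For each collision $k$ we get $|q_{e_k}(t_1)-\omega_k|\le\frac1{16}$, and so
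\begin{equation}\label{eq:frozen}
|q_{e_k}(t_1)|\le\tfrac{17}{16},\qquad\la q_{e_k}(t_1),\omega_k\ra\ge\tfrac{15}{16}.
\end{equation}

Regard the set $S$ of colliding pairs as a graph on $\{1,\dots,N\}$, and choose a root in each connected component. There is $y\in(\R^d)^N$ that vanishes at the roots and satisfies $y_e=q_e(t_1)$ for all $e\in S$. In $\R^d$, take the positions relative to the roots. On the torus, add up the vectors $\pm q_e(t_1)$ along a path from the root. The result does not depend on the path, because the sum around a simple cycle is a vector of $(L\mathbb Z)^d$ of length at most $17N/16<L$, and hence is zero.

Put $z=\frac{16}{15}y$. By \eqref{eq:frozen}, $\la z_{e_k},\omega_k\ra\ge1$ for all $k$. In a component with $n$ vertices, number the vertices $0,\dots,n-1$ by increasing graph distance from the root. Vertex $j$ is then at graph distance at most $j$, so $|z_j|\le\frac{17}{15}j$. Summing over the components gives
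\[
|z|^2\le\Big(\frac{17}{15}\Big)^2\frac{N^3}3\le Z^2 .
\]

For the last claim, fix a sphere $i$ and consider the configuration at time $t_1$. The neighbors of $i$ in the graph $S$ are disjoint balls of radius $\frac12$. By \eqref{eq:frozen}, they lie in the ball of radius $2$ around $q_i(t_1)$. Comparing volumes, there are at most $4^d$ of them.
\end{proof}

The second lemma is a Sard-type statement. Jammed configurations appear as critical points in the Morse theory of hard sphere configuration spaces \cite{BBK}. We use two standard facts from \cite{BCR}: a projection of a semialgebraic set is semialgebraic, and every semialgebraic set is a finite union of connected smooth submanifolds.

\begin{lemma}\label{lem:jammed}
For fixed $N$ and $d$, there are only finitely many $L>2$ for which $\T^d_L$ carries a jammed configuration of $N$ spheres.
\end{lemma}

\begin{proof}
For a pair $e$ and $n\in\{-1,0,1\}^d$, define the polynomial $f_{e,n}(y)=|y_e+n|^2$ on $(\R^d)^N$. Its gradient is $2(y_e+n)^e$.

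For each nonempty set $\Sigma$ of labels $(e,n)$, let $\mathcal C_\Sigma$ be the set of $y$ at which the functions $f_{e,n}$, $(e,n)\in\Sigma$, all take the same value, and $0$ lies in the convex hull of their gradients. The set $\mathcal C_\Sigma$ is semialgebraic, so it is a finite union of connected smooth submanifolds.

Along any vector tangent to one of these submanifolds, the derivatives of the functions $f_{e,n}$, $(e,n)\in\Sigma$, coincide. A convex combination of these derivatives vanishes, so they all vanish. The common value of the functions is therefore constant on each submanifold, and it takes only finitely many values on $\mathcal C_\Sigma$.

Let $q$ be a jammed configuration in $\T^d_L$, represented in $[0,L)^{dN}$. Then $y=q/L$ belongs to $\mathcal C_\Sigma$, where $\Sigma$ labels the contacts of $q$, and the common value is $L^{-2}$. There are finitely many sets $\Sigma$, so there are finitely many such $L$.
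\end{proof}

\end{document}
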